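\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\miss}{\mathsf{miss}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\race}{\textsc{Race-and-Reset}}
\newcommand{\fillalg}{\textsc{Smoothed-Filling}}

\title{Online Allocation with Interval Coverage Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online welfare maximization with coverage valuations, items arrive one at a time, each covers some elements of each agent, and the goal is to maximize the total weight covered. Greedy is $1/2$-competitive, which is optimal in general. It is open how much structure is needed to reach the ratio $1-1/e$ of fractional allocation.

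We study \emph{interval coverage}, in which each element is covered by a consecutive run of the items relevant to its agent. This class contains resources that recharge along arbitrary resource-dependent concave curves. It also contains edge-weighted matching with free disposal when each agent's weights are single-peaked in time.

We determine the optimal competitive ratio when every item has at least $K_0$ copies, for an absolute constant $K_0$: it is exactly $1-1/e$. There is no lower-order loss and no assumption on degrees or weights. The algorithm rounds a water-filling solution with a new correlated selection scheme, \race, whose hidden states remain independent across agents. The interval condition cannot be relaxed even slightly. If one element per agent may be covered by two runs, no algorithm is $0.623$-competitive, for any number of copies.
\end{abstract}

\section{Introduction}

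Online allocation asks how to assign items to agents without knowing which items will come later. For bipartite matching, Karp, Vazirani, and Vazirani~\cite{KVV} showed that randomization achieves the optimal ratio $1-1/e$, the same as if items were divisible. Later work has tried to carry this guarantee over to richer valuations. It fails for general coverage valuations, where $1/2$ is optimal~\cite{KPV,UW}, and for budget-additive valuations~\cite{PZ}. For edge-weighted matching with free disposal, known as Display Ads, the question is open, and the best known ratio is $0.6$~\cite{FH}.

\paragraph{Interval coverage.}
In many applications an agent's needs are ordered in time. Consider a charging station that can serve a vehicle at any moment, but delivers only the energy accumulated since its last use. Two uses close in time compete for the same energy, and distant uses do not. An advertiser who tires of repeated exposure behaves similarly. We model such agents by coverage valuations in which the items covering any one element are consecutive.

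\paragraph{Why rounding is hard.}
For divisible items, an agent can take its shares in round-robin fashion, and water-filling achieves $1-1/e$. To imitate this with indivisible items, each agent should win at nearly regular intervals. Such regularity creates positive correlation between agents.

\begin{example}
Item $1$ is split evenly between agents $a$ and $b$, and item $2$ between $b$ and a third agent. Suppose both items cover some element of $b$. Then $b$ should receive item $2$ exactly when it missed item $1$, that is, when $a$ received item $1$. Now take an element of $a$ covered by item $1$ and an element of $b$ first covered by item $2$. They are uncovered in exactly the same outcomes. A third item that covers both, and is split evenly between $a$ and $b$, is wasted half of the time.
\end{example}

Having $K$ copies of each item softens this conflict. If agents request copies independently, however, some items are oversubscribed, and the resulting loss vanishes only as $K\to\infty$. This leads to the following questions.

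\begin{quote}
\emph{Can a constant number of copies remove the cost of indivisibility entirely? And is the interval structure necessary for this?}
\end{quote}

\subsection{Our Results}

We answer both questions affirmatively; see Table~\ref{tab:summary}.

\begin{itemize}
\item \textbf{Correlated selection.} We design \race\ (Section~\ref{sec:rounding}), which selects each agent with exactly the prescribed probability. We give an exact formula for the probability that an agent misses a run of rounds (Lemma~\ref{lem:formula}). The resulting error is governed by that agent's \emph{own} shares, whatever its competitors receive.
\item \textbf{An optimal algorithm.} There is an absolute constant $K_0$ such that \fillalg\ is $(1-1/e)$-competitive for interval coverage whenever each item has at least $K_0$ copies (Theorem~\ref{thm:main}). Water-filling has a surplus that is quadratic in each agent's shares, and this surplus pays for the rounding error element by element.
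\item \textbf{Impossibility.} For any number of copies, $1-1/e$ is the best possible ratio for interval coverage. With two runs per element, no algorithm is $0.623$-competitive (Theorem~\ref{thm:hard}).
\end{itemize}

These results fall short of resolving Display Ads. We need several copies per item, the constant $K_0$ that our proof gives is very large, and Display Ads is an interval instance only for single-peaked weights. We do not improve the ratio $0.6$ for one copy and arbitrary weights.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Valuations (at least $K_0$ copies per item) & Algorithm & Upper bound\\
\midrule
Interval coverage & $1-1/e$ & $1-1/e$\\
Coverage with two runs per element & $1/2$ (greedy) & $0.623$\\
\bottomrule
\end{tabular}
\caption{Summary of our results. The upper bounds hold for any number of copies.}
\label{tab:summary}
\end{table}

\subsection{Related Work}

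\paragraph{Display Ads and correlated selection.}
Feldman et al.~\cite{FKMMP} introduced free disposal and obtained $1-1/e$ in the large-capacity limit. For unit capacities, Fahrbach et al.~\cite{FHTZ} broke the $1/2$ barrier by introducing online correlated selection. Improvements by Gao et al.~\cite{Gao}, Blanc and Charikar~\cite{BC}, and Huang et al.~\cite{HPYZ} reached $0.556$, and Farhadi and Hajiaghayi~\cite{FH} obtain $0.6$. Measuring a selection scheme on consecutive runs of rounds is due to this line of work. Our element-by-element primal-dual analysis follows its level-by-level analysis, which goes back to Devanur et al.~\cite{DHKMY}.

The closest rounding scheme is that of Huang et al.~\cite{HPYZ}, who also select by a race of exponential clocks. Their clocks are generated independently of who wins, and their analysis uses negative association. Our clocks depend on the winners, and we use stationarity instead. The independence in Lemma~\ref{lem:stationary} is an analogue of Burke's theorem for queues~\cite{Burke}. Comparing with a run in which one agent is deleted is standard in analyses of \textsc{Ranking}~\cite{DJK}.

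\paragraph{Reusable and recharging resources.}
A reusable resource is unavailable for some time after each use. Cheng~\cite{Cheng} achieves $1-1/e$ for a common deterministic duration, improving on Delong et al.~\cite{Delong}. Bei, Tang, and Wu~\cite{BTW} beat $1/2$ for resource-dependent random durations. A recharging resource is instead always available at a reduced reward. Concave recharging was studied in a bandit setting by Kleinberg and Immorlica~\cite{KI}.

\section{Model}\label{sec:model}

Write $\Gamma=1-1/e$, $z^+=\max\{z,0\}$, and $z^-=\max\{-z,0\}$. Let $\Exp(\lambda)$ denote the exponential distribution with rate $\lambda$.

There is a finite set $N$ of agents and a finite sequence of items. Agent $i$ has a measure space $(U_i,\mu_i)$ of \emph{elements}. Item $j$ has $K_j$ identical copies and \emph{covers} a set $C_{ij}\subseteq U_i$ of finite measure for each agent $i$. Each copy goes to at most one agent. An agent who receives at least one copy of each item in a set $J$ has value
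\[
v_i(J)=\mu_i\Big(\bigcup_{j\in J}C_{ij}\Big).
\]
The welfare is the sum of the agents' values. An instance has \emph{supply} $K$ if $K_j\ge K$ for all $j$.

\subsection{Interval Coverage}

Item $j$ is \emph{relevant} to agent $i$ if $C_{ij}\neq\emptyset$.

\begin{definition}[Interval coverage]
An instance is an \emph{$r$-interval} instance if, for every agent $i$ and element $u\in U_i$, the items covering $u$ form at most $r$ consecutive runs in the sequence of items relevant to $i$. When $r=1$ we call it an \emph{interval} instance.
\end{definition}

\begin{example}[Recharging resources]
Item $j$ arrives at time $t_j$ and can be served by some subset of the agents. Agent $i$ has a bounded, continuous, nondecreasing, concave function $f_i$ with $f_i(0)=0$. A use earns $f_i(\text{time since the previous use})$, and the first use earns $f_i(\infty)$. Write $f_i(t)=\int\min\{t,d\}\,\nu_i(\mathrm{d}d)$ for a measure $\nu_i$. Take the elements to be pairs $(\tau,d)$ with measure $\mathrm{d}\tau\,\nu_i(\mathrm{d}d)$, and let an item that $i$ can serve cover $(\tau,d)$ when $t_j\le\tau<t_j+d$. The covered measure equals the total reward, and this is an interval instance.
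\end{example}

\begin{example}[Display Ads]
Agent $i$ values a bundle at its largest weight $w_{ij}$. Take $U_i=(0,\infty)$ with Lebesgue measure and $C_{ij}=(0,w_{ij}]$. This is an interval instance when the positive weights of each agent first weakly increase and then weakly decrease.
\end{example}

\subsection{Online Model}

When item $j$ arrives, the algorithm learns $K_j$, the sets $C_{ij}$, and the measure of each $C_{ij}$ broken down by which earlier items cover its elements. It must then assign the copies irrevocably. The instance is fixed independently of the algorithm's randomness. An algorithm is \emph{$c$-competitive} if its welfare satisfies $\E[\ALG]\ge c\cdot\OPT$ on every instance, where $\OPT$ is the largest welfare in hindsight.

\section{Correlated Selection}\label{sec:rounding}

We first consider rounding in isolation. In each \emph{round} we receive a probability vector $x$ over the agents and must select one of them. The vectors are fixed independently of our random choices.

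\subsection{Algorithm \race}

\begin{algorithm}[ht]
\caption{\race}
\DontPrintSemicolon
Draw positions $s_i$ independently and uniformly from $(0,1)$\;
\For{each round, with probability vector $x$}{
 Let $T$ be the minimum of $-\ln(1-s_i)/x_i$ over $i$ with $x_i>0$, and select the minimizer $I$\;
 Set $\tilde s_I=1$, and $\tilde s_i=1-(1-s_i)e^{x_iT}$ for all $i\neq I$\;
 Draw a fresh $T'\sim\Exp(1)$ and set $s_i=\tilde s_i\,e^{-x_iT'}$ for all $i$\;
}
\end{algorithm}

\paragraph{Algorithm description.}
Agents move toward position $0$ at speeds proportional to their shares. The first to arrive wins and is sent back to position $1$. The last line runs a race backward in time, which hides the winner among the others. Agents with share zero do not move.

We also use the same round when the shares sum to some $\lambda\in(0,1]$. In that case $T'$ is drawn from $\Exp(\lambda)$.

\begin{lemma}\label{lem:stationary}
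Suppose the positions are independent and uniform before a round with total share $\lambda$. Then $T\sim\Exp(\lambda)$ and $\Pr[I=i]=x_i/\lambda$. The positions after the round are independent and uniform, and they are jointly independent of $T$.
\end{lemma}

\begin{proof}
We may ignore agents with share zero. The variables $E_i=-\ln(1-s_i)$ are independent $\Exp(1)$. By memorylessness, the following are mutually independent: the winner $I$, with law $x/\lambda$; the time $T\sim\Exp(\lambda)$; and the list of the losers' residuals $E_i-x_iT$, which are independent $\Exp(1)$. Hence, given $(I,T)$, the values $\tilde s_i$ for $i\ne I$ are independent and uniform. In particular $\tilde s$, and so the new position vector, is independent of $T$.

The triple $\big(I,\,T',\,(-\ln\tilde s_i)_{i\ne I}\big)$ therefore has the same law as the winner, time, and residuals of a race among independent $\Exp(1)$ variables. The new positions satisfy $-\ln s_i=-\ln\tilde s_i+x_iT'$, with $\ln \tilde s_I=0$. This formula reassembles the variables of that race, so they are independent $\Exp(1)$.
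\end{proof}

\subsection{The Probability of Missing a Run}

Fix an agent $i$ and $n$ consecutive rounds among those in which its share is positive. Number them $1,\dots,n$, and from now on let $x_1,\dots,x_n<1$ denote the shares of $i$ in these rounds. Arbitrary rounds without $i$ may occur before and between them. Let $\miss$ be the probability that $i$ wins none of the $n$ rounds.

\begin{lemma}\label{lem:formula}
There are random variables $a_1,c_1,\dots,a_n,c_n\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] Each of $-\ln a_m$ and $-\ln c_m$ is exponential with mean $x_m/(1-x_m)$.
\item[(ii)] The variables $a_1,\dots,a_n$ are mutually independent, and each $c_m$ is independent of $(a_1,c_1,\dots,c_{m-1},a_m)$.
\item[(iii)] We have $\miss=\E[H_n]$, where $H_m=A_m\ell_m$, $A_0=\ell_0=1$, and
\[
A_m=A_{m-1}\,\frac{a_m}{1-x_m},\qquad \ell_m=\frac{c_m}{a_m}\,(\ell_{m-1}-1+a_m)^+\le 1 .
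\]
\end{enumerate}
\end{lemma}

We do not claim that $a_m$ is independent of the earlier $c$'s, and we never use this.

\begin{proof}
Just before round $1$ all positions are independent and uniform, by Lemma~\ref{lem:stationary}. Define a \emph{reference process} by deleting $i$ at this point and running all later rounds on the other agents with their original shares. Round $m$ now has total share $1-x_m$, so its times $T_m$ and $T'_m$ have law $\Exp(1-x_m)$. Put $a_m=e^{-x_mT_m}$ and $c_m=e^{-x_mT'_m}$. This gives (i).

By Lemma~\ref{lem:stationary}, $T_m$ is independent of the positions after round $m$. The times $T_{m+1},\dots,T_n$ are functions of those positions and of later fresh draws. Thus $T_m$ is independent of $(T_{m+1},\dots,T_n)$ for every $m$, so the $a_m$ are mutually independent. Each $T'_m$ is fresh. This gives (ii).

For (iii), fix the initial positions and the values of all fresh draws. As long as $i$ loses, the other agents move in the real process exactly as in the reference process. Agent $i$ at position $s$ loses round $m$ exactly when $s>1-a_m$, and it then moves to $c_m(s-1+a_m)/a_m$. By induction, the initial positions of $i$ that lose the first $m$ rounds are mapped onto $(0,\ell_m)$ by an affine map of slope $\prod_{l\le m}c_l/a_l$. So they have measure $\ell_m\prod_{l\le m}a_l/c_l$.

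The two processes differ only in the law of $T'_m$, which is $\Exp(1)$ in the real process. Its density relative to $\Exp(1-x_m)$ is $c_m/(1-x_m)$. The initial position of $i$ is uniform and independent of everything else. Hence
\[
\miss=\E\Big[\prod_{m\le n}\frac{c_m}{1-x_m}\cdot\ell_n\prod_{m\le n}\frac{a_m}{c_m}\Big]=\E[A_n\ell_n].\qedhere
\]
\end{proof}

Let $S_m=\sum_{l\le m}x_l$ and $V_m=\sum_{l\le m}x_l^2$. Perfectly regular wins would give $\miss=(1-S_n)^+$. The next two lemmas bound the deviation from this value. In both we assume
\begin{equation}\label{eq:small}
x_m\le 1/44\ \text{ for all } m,\qquad S_n\le 6 .
\end{equation}
We write $\|\cdot\|$ for the $L^{11}$ norm and $C$ for absolute constants that may change from line to line. We use the following inequality~\cite{Rio}: for $p\ge2$, martingale differences $D_l$ satisfy $\|\sum_l D_l\|_p^2\le(p-1)\sum_l\|D_l\|_p^2$.

\begin{lemma}\label{lem:moments}
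Under \eqref{eq:small}, for each $m\le n$ there is a random variable $Z_m$ with
\[
H_m=Z_m^+,\qquad \E[Z_m]=1-S_m,\qquad \|Z_m-(1-S_m)\|\le C\sqrt{V_m}.
\]
Moreover, $A_m$, $1/A_m$, and every product of distinct factors $\gamma_l=c_l/(1-x_l)$ have norm at most $C$.
\end{lemma}

\begin{proof}
Both $\gamma_l$ and $a_l/(1-x_l)$ have mean $1$. For $|r|\le 11$, their $r$-th moment is
\[
\frac{(1-x_l)^{1-r}}{1+(r-1)x_l}\le e^{Cx_l}.
\]
With (ii) and $S_n\le6$, this proves the last claim. Since $0\le 1-a_l\le-\ln a_l$, and likewise for $c_l$, both variables are also within $Cx_l$ of $1$ in norm.

Let $Y_l=(H_{l-1}-(1-a_l)A_{l-1})^+$, so that $H_l=\gamma_lY_l$ by Lemma~\ref{lem:formula}. Define
\[
B_m=\sum_{l\le m}(1-a_l)A_{l-1},\qquad M_m=\sum_{l\le m}(\gamma_l-1)Y_l,\qquad Z_m=1-B_m+M_m .
\]
As long as $Y_l>0$, we have $H_l=Z_l$ by induction. From the first $l$ with $Y_l=0$ onward, $H_l=0$, $M_l$ is constant, and $Z_l\le0$. Thus $H_m=Z_m^+$.

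By (ii), $M$ is a martingale with mean zero. Since $Y_l\le H_{l-1}\le A_{l-1}$, its increments have norm at most $Cx_l$. Therefore $\|M_m\|\le C\sqrt{V_m}$.

Again by (ii), $A$ is a martingale in its own filtration, with mean $1$ and increments of norm at most $Cx_l$. Therefore $\|A_m-1\|\le C\sqrt{V_m}$. The identity $(1-a_l)A_{l-1}=x_lA_l+A_{l-1}-A_l$ gives
\[
B_m-S_m=\sum_{l\le m}x_l(A_l-1)+(1-A_m).
\]
This has mean zero and norm at most $C\sqrt{V_m}$. The triangle inequality finishes the proof.
\end{proof}

The second estimate shows that later shares quickly remove whatever probability is left, even if they are much larger than the earlier shares.

\begin{lemma}\label{lem:overshoot}
Assume \eqref{eq:small}. Let $0\le k<n$, $R=S_n-S_k$, and $K\ge22$. If $x_m\le R/K$ for all $m>k$, then
\[
\miss\le C\,\frac{\big(|1-S_k|+\sqrt{V_k}\big)^4}{R^3}.
\]
\end{lemma}

\begin{proof}
Let $W=\sum_{m>k}(-\ln a_m)$. If $\ell_m>0$, then $1-\ell_m\ge(1-\ell_{m-1})/a_m$. So $H_n>0$ implies $1>(1-\ell_k)e^{W}$, and hence $\ell_k>1-e^{-W}\ge W/(1+W)$. Also $H_n\le H_k\prod_{m>k}\gamma_m$ and $\ell_k=H_k/A_k$. Together these give
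\[
H_n\le H_k^4\cdot A_k^{-3}\cdot\Big(\prod_{m>k}\gamma_m\Big)\cdot\Big(1+\frac1W\Big)^3 .
\]

By independence of the $a_m$ and concavity of the logarithm, for all $\theta>0$,
\[
\E[e^{-\theta W}]\le\prod_{m>k}(1+\theta x_m)^{-1}\le(1+\theta R/K)^{-K}.
\]
Therefore
\[
\E[W^{-11}]=\frac1{10!}\int_0^\infty\theta^{10}\,\E[e^{-\theta W}]\dif\theta\le\frac{(K/R)^{11}}{(K-1)\cdots(K-11)}\le(2/R)^{11}.
\]
As $R\le 6$, we get $\|1+1/W\|\le 8/R$. Now apply H\"older's inequality to the eleven factors bounding $H_n$. Lemma~\ref{lem:moments} bounds the remaining norms, and in particular gives $\|H_k\|\le|1-S_k|+C\sqrt{V_k}$.
\end{proof}

\section{Online Allocation}\label{sec:allocation}

\subsection{Algorithm \fillalg}

For item $j$, the algorithm gives each agent $i$ a total share $X_{ij}\in[0,3]$, with $\sum_iX_{ij}\le K_j$. These shares depend only on the input. Shares above $1$ are useful because a total share of $1$ does not make a win certain.

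Each element keeps a state. Suppose that the items covering it so far gave its agent shares $X_1,\dots,X_t$. Set $L_0=1$ and
\[
L_t=1-\sum_{j\le t}X_j,\qquad d_t=\min\{X_t,L_{t-1}^+\},\qquad q_t=\sum_{j\le t}d_j^2\le1,\qquad \sigma_t=\tfrac12\sqrt{q_t}.
\]
Define
\[
g(z)=1-e^{-z},\qquad \varepsilon(L,\sigma)=\frac{\sigma^3}{10\,(\sigma+|L|)^2},
\]
with $\varepsilon(L,0)=0$. The \emph{bid} of the element is
\[
b_t=g(L_t^+)+\big(\varepsilon(L_t,\sigma_t)-\varepsilon(2,\sigma_t)\big)^+ .
\]
The first term is the usual water-filling bid. The second accounts for the rounding error. Initially $b_0=\Gamma$.

\begin{lemma}\label{lem:monotone}
As a function of $X_t\in[0,3]$, the bid $b_t$ is continuous and is strictly decreasing while positive. It equals $b_{t-1}$ at $X_t=0$ and $0$ at $X_t=3$.
\end{lemma}

\begin{proof}
Continuity and the two endpoint values follow from the definition. We have $0\le\partial_\sigma\varepsilon\le3/10$ and $|\partial_L\varepsilon|\le1/5$. While $L_t>0$, the quantity $\sigma_t$ grows at rate at most $1/2$. So the derivative of $b_t$ is at most $-1/e+1/5+3/20<0$. Once $L_t\le0$, the quantity $\sigma_t>0$ is constant and $|L_t|$ increases.
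\end{proof}

\begin{algorithm}[ht]
\caption{\fillalg}
\DontPrintSemicolon
Start \race\ on the agents together with one dummy agent\;
\For{each arriving item $j$}{
 Let $F_{ij}(X)$ be the integral over $C_{ij}$ of the bids that would result from share $X$\;
 For $\beta\ge0$, let $X_i(\beta)=\min\{X\in[0,3]:F_{ij}(X)\le\beta\}$\;
 Let $\beta_j$ be the least $\beta\ge0$ with $\sum_iX_i(\beta)\le K_j$, and set $X_{ij}=X_i(\beta_j)$\;
 Update the states of the elements of each $C_{ij}$ with share $X_{ij}$\;
 Run $K_j$ rounds with shares $x_i=X_{ij}/K_j$, the dummy taking the remainder\;
 Give one copy to the winner of each round, discarding it if the dummy wins\;
}
\end{algorithm}

\paragraph{Algorithm description.}
The algorithm lowers a common price until either the supply is exhausted or all bids vanish. It then spreads each agent's share evenly over the copies. By Lemma~\ref{lem:monotone}, each $X_i(\beta)$ is continuous in $\beta$. Hence
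\begin{equation}\label{eq:price}
F_{ij}(X_{ij})\le\beta_j\ \text{ for all } i,\qquad \sum_iX_{ij}F_{ij}(X_{ij})=K_j\beta_j .
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $K_0$ such that \fillalg\ is $(1-1/e)$-competitive on interval instances with supply $K_0$.
\end{theorem}

Fix an element of agent $i$. Items that are irrelevant to $i$ give it share zero. By the interval property, the rounds in which $i$ has a positive share of an item covering this element are therefore consecutive among the rounds of $i$. So Section~\ref{sec:rounding} applies. Let $\miss_t$ be the probability that $i$ receives none of the first $t$ items covering the element.

\begin{lemma}\label{lem:envelope}
There is an absolute constant $K_0$ such that, with supply $K\ge K_0$,
\[
\miss_t\le L_t^++\varepsilon(L_t,\sigma_t)\qquad\text{whenever } L_t\ge-5 .
\]
\end{lemma}

\begin{proof}
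Write $L,q,\sigma$ for $L_t,q_t,\sigma_t$. If $q=0$, all shares are zero and the claim is trivial, so assume $q>0$. Take $K_0\ge132$, so that \eqref{eq:small} holds. Let $C$ be a constant valid in both Lemma~\ref{lem:moments} and Lemma~\ref{lem:overshoot}, and let $\Lambda=\max\{1,5120\,C\}$. We will use
\begin{equation}\label{eq:eps-lower}
\varepsilon(L,\sigma)\ge\frac1{40}\min\Big\{\sigma,\frac{\sigma^3}{L^2}\Big\}.
\end{equation}

\paragraph{Case $L\ge-\Lambda\sqrt q$.}
The numbers $X_j-d_j$ are nonnegative and sum to $L^-$. Hence $(\sum_jX_j^2)^{1/2}\le\sqrt q+L^-\le(1+\Lambda)\sqrt q$. The squared shares of all the rounds sum to at most $\sum_jX_j^2/K$. By Lemma~\ref{lem:moments}, $\miss_t=\E[(L+\Delta)^+]$ for a mean-zero variable $\Delta$ with
\[
\|\Delta\|\le\theta\sigma,\qquad \theta=2C(1+\Lambda)/\sqrt K .
\]
Choose $K_0$ large enough that $\theta\le1/40$. Then
\[
\miss_t-L^+\le\E\big[(|\Delta|-|L|)^+\big]\le\min\Big\{\E|\Delta|,\frac{\E|\Delta|^3}{L^2}\Big\}\le\varepsilon(L,\sigma),
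\]
where the last step uses \eqref{eq:eps-lower}.

\paragraph{Case $L<-\Lambda\sqrt q$.}
Let $j\ge0$ be the last index with $L_j\ge0$. Apply Lemma~\ref{lem:overshoot}, taking $k$ to be the number of rounds up to and including item $j$. The first $j$ items have $X_l=d_l$, so $V_k\le q$. Also $1-S_k=L_j=d_{j+1}\le\sqrt q$. The remaining share $R$ is at least $|L|$. Each later round has share at most $R/K$, since each later item has total share at most $R$. Thus
\[
\miss_t\le\frac{16\,C\,q^2}{|L|^3}\le\frac{128\,C}{\Lambda}\cdot\frac{\sigma^3}{L^2}\le\frac{\sigma^3}{40L^2}.
\]
Since $|L|\ge\sigma$, this is at most $\varepsilon(L,\sigma)$ by \eqref{eq:eps-lower}.
\end{proof}

The next lemma says that each element pays for its own dual variables.

\begin{lemma}\label{lem:element}
With supply $K\ge K_0$, for every $t$,
\[
1-\miss_t\ \ge\ \Gamma-b_t+\sum_{j\le t}X_jb_j .
\]
\end{lemma}

\begin{proof}
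Write $q=q_t$ and $\sigma=\sigma_t$, and let $e_j=b_j-g(L_j^+)$. We first claim that
\begin{equation}\label{eq:miss}
\miss_t\le L_t^++e_t+\varepsilon(2,\sigma).
\end{equation}
For $L_t\ge-2$ this is Lemma~\ref{lem:envelope}. Otherwise, let $t'$ be the first index with $L_{t'}<-2$. Then $L_{t'}\ge-5$ and $\sigma_{t'}=\sigma$, so $\miss_t\le\miss_{t'}\le\varepsilon(2,\sigma)$.

\paragraph{The surplus of water-filling.}
We have $1-L_t^+-\Gamma+g(L_t^+)=\int_{L_t^+}^1g(z)\dif z$. If $X_j>d_j$, then $g(L_j^+)=0$. Also $L_{j-1}^+-L_j^+=d_j$, and $g'\ge1/e$ on $[0,1]$. Therefore
\begin{equation}\label{eq:surplus}
1-L_t^+-\Gamma+g(L_t^+)-\sum_{j\le t}X_jg(L_j^+)=\sum_{j\le t}\int_{L_j^+}^{L_{j-1}^+}\big(g(z)-g(L_j^+)\big)\dif z\ \ge\ \frac q{2e}.
\end{equation}

\paragraph{The cost of smoothing.}
Let $\varphi(z)=\varepsilon(z,\sigma)$ for $z\ge0$. This function is nonincreasing, with $\varphi(0)=\sigma/10$ and $\int_0^\infty\varphi=\sigma^2/10$. Since $\varepsilon$ increases with $\sigma$, we have $e_j\le\varphi(|L_j|)$. Split $X_j=d_j+(L_j^--L_{j-1}^-)$. Because $d_j\le\sqrt q$,
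\[
\sum_jd_j\varphi(L_j^+)\le\int_0^\infty\varphi+\sqrt q\sum_j\big(\varphi(L_j^+)-\varphi(L_{j-1}^+)\big)\le\frac{\sigma^2}{10}+\frac{\sigma\sqrt q}{10}.
\]
The remaining part is a lower Riemann sum:
\[
\sum_j(L_j^--L_{j-1}^-)\,\varphi(L_j^-)\le\frac{\sigma^2}{10}.
\]
Thus $\sum_jX_je_j\le\sigma^2/5+\sigma\sqrt q/10=q/10$. Finally, $\varepsilon(2,\sigma)\le\sigma^3/40\le q/320$.

By \eqref{eq:miss} and \eqref{eq:surplus}, the left side of the lemma exceeds the right side by at least $q\big(\frac1{2e}-\frac1{10}-\frac1{320}\big)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For an element $u$, let $\alpha(u)$ be $\Gamma$ minus its final bid. Bids never increase, so $\alpha(u)\ge0$. Integrate Lemma~\ref{lem:element} over all elements and use \eqref{eq:price}:
\[
\E[\ALG]\ge\sum_i\int\alpha\dif\mu_i+\sum_j\sum_iX_{ij}F_{ij}(X_{ij})=\sum_i\int\alpha\dif\mu_i+\sum_jK_j\beta_j .
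\]

Let $J_i$ be the set of items that agent $i$ receives in an optimal allocation. If $u\in C_{ij}$, then $\Gamma$ is at most $\alpha(u)$ plus the bid of $u$ just after item $j$. Hence
\[
\Gamma\,v_i(J_i)\le\int\alpha\dif\mu_i+\sum_{j\in J_i}F_{ij}(X_{ij})\le\int\alpha\dif\mu_i+\sum_{j\in J_i}\beta_j .
\]
Each item $j$ lies in at most $K_j$ of the sets $J_i$. Summing over $i$ gives $\Gamma\cdot\OPT\le\E[\ALG]$.
\end{proof}

\subsection{Impossibility Results}

We now show that Theorem~\ref{thm:main} is tight in its ratio and in the number of runs. The first part below is the classical triangular bound of~\cite{KVV}, adapted to $K$ copies.

\begin{theorem}\label{thm:hard}
Fix any $K\ge1$, and suppose every item has $K$ copies. No randomized online algorithm achieves either of the following guarantees:
\begin{itemize}
\item a ratio greater than $1-1/e$ on interval instances;
\item ratio $0.623$ on $2$-interval instances, even with three unit-weight elements per agent, of which only one has two runs.
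\end{itemize}
\end{theorem}

\begin{proof}
We give random instances on $n$ agents, chosen independently of the algorithm, and let $n\to\infty$ with $K$ fixed. It suffices to bound the expected welfare on these instances.

A \emph{phase} acts on a pool of agents whose size is a multiple of $K$. In each step, an item arrives that covers a fixed set of elements for every agent in the pool, and nothing for the others. Then $K$ uniformly random agents leave the pool. The \emph{clock} of the phase starts at $0$ and advances by $K/(\text{pool size})$ with each item. We use three facts.
\begin{enumerate}
\item[(a)] Any statistic of an agent's bundle has the same expected average over the pool, over the agents who leave, and over those who stay.
\item[(b)] The expected fraction of the pool that has received an item of the phase grows no faster than the clock. This follows from (a), as each item reaches at most $K$ agents.
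\item[(c)] As $n\to\infty$, the agents who leave at clock $\tau$ have density $e^{-\tau}$ relative to the initial pool.
\end{enumerate}
By (c), sums over steps converge to the integrals below. We omit the $o(1)$ errors, which are uniform over algorithms.

\paragraph{One run.}
Give each agent one element and run a single phase until the pool is empty. Assigning each item to the agents who leave after it gives $\OPT=n$. By (a)--(c), $\E[\ALG]/n\le\int_0^\infty e^{-\tau}\min\{\tau,1\}\dif\tau=\Gamma$.

\paragraph{Two runs.}
Each agent has elements $u_0,u_1,u_2$. There are four phases, in this order.
\begin{center}
\begin{tabular}{llll}
\toprule
Phase & Pool & Items cover & Ends\\
\midrule
A & all agents & $u_0,u_1$ & at clock $1/2$\\
B & those who stayed in A & $u_0,u_2$ & at clock $1/2$\\
C & those who stayed in B & $u_0,u_1,u_2$ & when the pool is empty\\
D & those who left in B & $u_1$ & when the pool is empty\\
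\bottomrule
\end{tabular}
\end{center}
Only $u_1$ has two runs. Let $r=e^{-1/2}$. Assigning each item to the agents who leave after it gives $\OPT/n=2(1-r)+3r=2+r$.

Let $p(\tau)$ be the expected fraction of the pool at clock $\tau$ of phase B that holds both an A-item and a B-item. Let $p=p(1/2)\le1/2$. The function $p(\tau)$ grows no faster than the clock, so $p(\tau)\ge(p+\tau-1/2)^+$. We bound the contribution of three groups of agents to $\E[\ALG]/n$.

Agents who leave in phase A contribute at most $\int_0^{1/2}2\tau e^{-\tau}\dif\tau=2-3r$.

Agents who leave at clock $\tau$ of phase B have, on average, $u_0$ covered with probability at most $1/2+\tau-p(\tau)$, and $u_2$ with probability at most $\tau$. After phase D, the average coverage of $u_1$ in this group is at most $\int_0^\infty e^{-\tau}\min\{1/2+\tau,1\}\dif\tau=3/2-r$. So the group contributes at most
\[
\int_0^{1/2}re^{-\tau}\big(2-r+2\tau-p(\tau)\big)\dif\tau\le4r-6r^2+r^3-\tfrac12r^2p^2 .
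\]

The remaining agents form a fraction $r^2$ of all agents, and each gets at most $1$ from $u_0$. Let $\mathbf 1_A,\mathbf 1_B,\mathbf 1_C$ indicate whether such an agent holds an item of the corresponding phase. Its value from $u_1$ and $u_2$ is at most each of
\[
2,\qquad \mathbf 1_A+\mathbf 1_B+2\cdot\mathbf 1_C,\qquad 1+\mathbf 1_A\mathbf 1_B+\mathbf 1_C .
\]
So this group contributes at most
\[
r^2\Big(1+\int_0^\infty e^{-\tau}\min\{2,\ 1+2\tau,\ 1+p+\tau\}\dif\tau\Big)=r^2\big(4-e^{-p}-e^{p-1}\big).
\]

Adding the three bounds and using $\Gamma=1-r^2$,
\[
\frac{\E[\ALG]}n\le(2+r)\,\Gamma-r^2\Big(e^{-p}+e^{p-1}-2r+\frac{p^2}2\Big).
\]
Now $e^{-p}+e^{p-1}=2r\cosh(\frac12-p)\ge2r+r(\frac12-p)^2$. The expression in parentheses is therefore at least
\[
r\big(\tfrac12-p\big)^2+\tfrac12p^2\ge\frac{r}{8r+4}.
\]
The competitive ratio is thus at most $\Gamma-\dfrac{r^3}{(8r+4)(2+r)}<0.6225$.
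\end{proof}

\begin{remark}
The valuations in the two-run instance are sums of two Display Ads valuations. Items of phases A, B, C, D have weights $1,2,2,0$ in the first and $1,0,1,1$ in the second. So $1-1/e$ is also unattainable when an advertiser scores impressions on two attributes and keeps the best score in each.
\end{remark}

\section{Discussion}

For coverage valuations with a sufficiently large constant supply, one run per element allows exactly the ratio of bipartite matching, and two runs do not. The proof compares two quantities for each element. The surplus of water-filling is of order $\sum_jX_j^2$, and the cost of rounding is of order $\sum_jX_j^2/K$.

At $K=1$ these are of the same order. Is $1-1/e$ achievable for interval coverage with a single copy of each item? Can the argument be extended to Display Ads with arbitrary weights, where an element may have many runs but the covered sets are nested? Finally, what is the optimal ratio for $r$ runs? For every $r\ge2$ it lies between $1/2$ and $0.623$.

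\begin{thebibliography}{99}\small

\bibitem{BTW} X.~Bei, Z.~G. Tang, and W.~Wu. Beating one half for online bipartite matching with reusable resources. arXiv:2610.01993, 2026.

\bibitem{BC} G.~Blanc and M.~Charikar. Multiway online correlated selection. In \emph{FOCS}, 2021.

\bibitem{Burke} P.~J. Burke. The output of a queuing system. \emph{Operations Research}, 4(6), 1956.

\bibitem{Cheng} Y.~Cheng. Achieving $1-1/e$ in online matching with unit-capacity reusable resources. arXiv:2611.40846, 2026.

\bibitem{Delong} S.~Delong, A.~Farhadi, R.~Niazadeh, B.~Sivan, and R.~Udwani. Online bipartite matching with reusable resources. \emph{Mathematics of Operations Research}, 2024.

\bibitem{DHKMY} N.~R. Devanur, Z.~Huang, N.~Korula, V.~S. Mirrokni, and Q.~Yan. Whole-page optimization and submodular welfare maximization with online bidders. \emph{ACM Transactions on Economics and Computation}, 4(3), 2016.

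\bibitem{DJK} N.~R. Devanur, K.~Jain, and R.~D. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. In \emph{SODA}, 2013.

\bibitem{FHTZ} M.~Fahrbach, Z.~Huang, R.~Tao, and M.~Zadimoghaddam. Edge-weighted online bipartite matching. \emph{Journal of the ACM}, 69(6), 2022.

\bibitem{FH} A.~Farhadi and M.~Hajiaghayi. A 0.6-competitive algorithm for edge-weighted online bipartite matching with free disposal. arXiv:2611.06896, 2026.

\bibitem{FKMMP} J.~Feldman, N.~Korula, V.~Mirrokni, S.~Muthukrishnan, and M.~P\'al. Online ad assignment with free disposal. In \emph{WINE}, 2009.

\bibitem{Gao} R.~Gao, Z.~He, Z.~Huang, Z.~Nie, B.~Yuan, and Y.~Zhong. Improved online correlated selection. In \emph{FOCS}, 2021.

\bibitem{HPYZ} Z.~Huang, K.~Patton, P.~Yang, and J.~Zhao. Online correlated exponential clocks. arXiv:2611.11133, 2026.

\bibitem{KPV} M.~Kapralov, I.~Post, and J.~Vondr\'ak. Online submodular welfare maximization: Greedy is optimal. In \emph{SODA}, 2013.

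\bibitem{KVV} R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem{KI} R.~Kleinberg and N.~Immorlica. Recharging bandits. In \emph{FOCS}, 2018.

\bibitem{PZ} D.~Panigrahi and I.~Zhang. The competitive ratio of online budgeted allocation is strictly smaller than $1-1/e$. arXiv:2610.41136, 2026.

\bibitem{Rio} E.~Rio. Moment inequalities for sums of dependent random variables under projective conditions. \emph{Journal of Theoretical Probability}, 22, 2009.

\bibitem{UW} R.~Udwani and D.~Wajc. An unconditional $1/2$ upper bound for online submodular welfare, 2026, as reported in~\cite{FH}.

\end{thebibliography}

\end{document}
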